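\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\one}{\mathbf 1}

\title{Sharp non-symmetric polarization for homogeneous polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Writing the variables of each monomial in increasing order turns an $m$-homogeneous polynomial $P$ on $\C^n$ into an $m$-linear form $L_P$. We determine the best constant in the inequality $\|L_P\|\le C\|P\|$ for all $m$ and $n$, up to a factor exponential in $m$. This closes the gaps left by Defant and Schl\"uters and by Marceca. For the class of all $1$-unconditional norms the answer is $\min(m,n)^m\log(e+n/m)^{m-1}$. For $\ell_p$ it is $\min(m,n)^{m/p}\log(e+n/m)^{m-\lceil m/\lfloor p\rfloor\rceil}$, and for $\ell_\infty$ it is $\log(e+n/m)^{m-1}$. We also find the order of the multilinear main triangle projection and of the decoupling constant for non-symmetric Steinhaus chaos.
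\end{abstract}

\section{Introduction}

Let $X=(\C^n,\|\cdot\|)$ carry a $1$-unconditional norm (i.e., $\|z\|\le\|w\|$ whenever $|z|\le|w|$ coordinatewise). An $m$-homogeneous polynomial on $X$ can be written in exactly one way as
\[
P(z)=\sum_{1\le j_1\le\dots\le j_m\le n}c_{j_1\dots j_m}\,z_{j_1}\cdots z_{j_m},
\]
and it is the restriction to the diagonal of the $m$-linear form
\[
L_P\big(x^{(1)},\dots,x^{(m)}\big)=\sum_{1\le j_1\le\dots\le j_m\le n}c_{j_1\dots j_m}\,x^{(1)}_{j_1}\cdots x^{(m)}_{j_m}.
\]
Unlike the symmetric form of $P$, the form $L_P$ has the same coefficients as $P$. Write $\|P\|$ and $\|L_P\|$ for the supremum norms with all arguments in the unit ball of $X$. The polarization formula bounds the norm of the symmetric form by $e^m\|P\|$. The problem of non-symmetric polarization, introduced by Defant and Schl\"uters \cite{DS}, is to find the corresponding bound for $L_P$.

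Let $C(m,n)$ be the best constant such that
\[
\|L_P\|\le C(m,n)\,\|P\|
\]
for all $P$ and all $1$-unconditional norms on $\C^n$. Let $C_p(m,n)$ be the best constant for $X=\ell_p^n$. The first estimates, from \cite{DS}, were improved by Marceca \cite{Ma}, who left the order of these constants open. For fixed $m$ his bounds place $C(m,n)$ between $(\log n)^{m/2}$ and $(\log n)^{m-1}$. In the degree they differ by a further factor $m^m$, and there is also a superexponential gap for $C_p(m,n)$ when $1<p<2$. The precise statements are recalled in Section~\ref{sec:pol}.

We close all these gaps (Theorem~\ref{thm:main}). Up to factors exponential in $m$, which already occur in the symmetric case,
\begin{align*}
C(m,n)&\asymp\min(m,n)^{m}\,\log\Big(e+\frac nm\Big)^{m-1},\\
C_p(m,n)&\asymp\min(m,n)^{m/p}\,\log\Big(e+\frac nm\Big)^{m-\lceil m/\lfloor p\rfloor\rceil},
\end{align*}
where the last exponent is $m-1$ for $p=\infty$. Thus no superexponential factor in the degree is needed on the polydisc, and the power of the logarithm depends on $p$ only through its integer part. For the Euclidean ball this power is $\lfloor m/2\rfloor$.

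The earlier upper bounds recover $L_P$ from the symmetric form by a sequence of Schur multipliers. We work with $P$ directly. Cut the variables into a lower and an upper group, and sort the monomials by their degree in each group. Cauchy's formula separates the resulting parts. The mixed parts split into problems of smaller degree, so everything depends on the two parts that use only one group. On the polydisc these two together cost no more than one of them. On $\ell_p$, if we cut so as to halve the mass of the arguments, their total cost in degree $r$ is $2\cdot2^{-r/p}$. This is less than $1$ when $r>p$, so logarithms can only come from blocks of at most $p$ consecutive arguments. In Section~\ref{sec:low} we use the Hilbert matrix to show that a block of $r\le p$ arguments does produce $r-1$ logarithms.

Section~\ref{sec:app} has two applications. The first is a multilinear version of the theorems of Kwapie\'n--Pe\l czy\'nski and Bennett on the main triangle projection (Theorem~\ref{thm:simplex}). The second measures the failure of decoupling for non-symmetric chaos of any order (Theorem~\ref{thm:dec}).

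\section{Preliminaries}

All spaces are complex, and tori carry their normalized Haar measure. We put $[n]=\{1,\dots,n\}$. Vectors are multiplied coordinatewise, and $\one_I$ is the indicator vector of $I$. For positive quantities depending on $m$ and $n$, the notation $A\asymp B$ means $c^{-m}B\le A\le c^mB$ with an absolute constant $c$. We write $\asymp_p$ if $c$ may depend on $p$. Put
\[
\sigma_p(m)=m-\Big\lceil\frac{m}{\lfloor p\rfloor}\Big\rceil\quad(1\le p<\infty),\qquad\sigma_\infty(m)=m-1 .
\]
Let $\lambda(m,n)$ be the least integer $\lambda\ge1$ with $n\le2^{\lambda-1}m$. It equals $\log(e+n/m)$ up to absolute factors.

An \emph{interval} is a finite, possibly empty, set of consecutive integers. We write $I<J$ if every element of $I$ is smaller than every element of $J$. A \emph{splitting} of an interval $I$ into $M$ parts is a tuple $(I_1,\dots,I_M)$ of intervals with union $I$ such that $I_k<I_l$ for $k<l$. An interval with $r$ elements has $\binom{r+M-1}{r}$ such splittings.

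The set of nondecreasing $r$-tuples $\bj=(j_1,\dots,j_r)$ with entries in $I$ is denoted by $\mathcal J(r,I)$. We write $z_\bj=z_{j_1}\cdots z_{j_r}$, and $c_\bj(P)$ for the coefficient of $z_\bj$ in $P$. The \emph{main triangle projection} of a $k$-linear form $T$ on $\C^N$ is
\[
\Delta T\big(x^{(1)},\dots,x^{(k)}\big)=\sum_{\bj\in\mathcal J(k,[N])}T(e_{j_1},\dots,e_{j_k})\,x^{(1)}_{j_1}\cdots x^{(k)}_{j_k}.
\]

By interlacing $k$ copies of $\C^N$ we can view $\Delta T$ as a restriction of some $L_P$. For $1\le i\le k$ let $G_i=\{(j-1)k+i: j\in[N]\}$. For $z\in\C^{kN}$ put $z^{[i]}=(z_{(j-1)k+i})_{j\in[N]}$ and
\[
P_T(z)=T\big(z^{[1]},\dots,z^{[k]}\big).
\]

\begin{lemma}\label{lem:inter}
If $u^{(i)}\in\C^{kN}$ is supported on $G_i$ and $(u^{(i)})^{[i]}=x^{(i)}$ for all $i$, then
\[
L_{P_T}\big(u^{(1)},\dots,u^{(k)}\big)=\Delta T\big(x^{(1)},\dots,x^{(k)}\big).
\]
\end{lemma}

\begin{proof}
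The number $T(e_{j_1},\dots,e_{j_k})$ is the coefficient in $P_T$ of $z_{t_1}\cdots z_{t_k}$, where $t_i=(j_i-1)k+i\in G_i$. This monomial contributes to the left side only if, for every $i$, its $i$th smallest index lies in $G_i$. That means $t_1<\dots<t_k$, or equivalently $j_1\le\dots\le j_k$. In this case it contributes the corresponding term of the right side.
\end{proof}

\section{Polarization constants}\label{sec:pol}

The following estimates were known, for $n\ge2$.
\begin{itemize}
\item Defant and Schl\"uters \cite[Theorem 1.1]{DS} proved $C(m,n)\le(c\log n)^{m^2}$, and $C_p(m,n)\le c(p)^{m^2}$ for $1\le p<2$.
\item Marceca \cite{Ma} proved
\begin{equation}\label{eq:mar}
\Big(\frac{\log(2n/m)-\pi}{\pi}\Big)^{m/2}\le C(m,n)\le c^m m^m(\log n)^{m-1}.
\end{equation}
The lower bound requires $\log(2n/m)\ge\pi$ and is obtained for the norm of $\ell_\infty^n$. He reports that Defant and Schl\"uters found similar upper bounds.
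\item For $1\le p<2$ and $n\ge m$, the same paper gives
\[
m^{m/p}\le C_p(m,n)\le c(p)^m m^m.
\]
\end{itemize}
These bounds give the order of $C(2,n)$ and, for $n\ge m$, that of $C_1(m,n)$. Our main result covers all cases.

\begin{theorem}\label{thm:main}
For all $m,n\ge1$ and $1\le p\le\infty$,
\begin{enumerate}
\item[(1)] $\displaystyle C(m,n)\asymp\min(m,n)^{m}\,\log\Big(e+\frac nm\Big)^{m-1}$,
\item[(2)] $\displaystyle C_p(m,n)\asymp_p\min(m,n)^{m/p}\,\log\Big(e+\frac nm\Big)^{\sigma_p(m)}$.
\end{enumerate}
\end{theorem}

The upper bounds in (1), and in (2) for $p=\infty$, come from an inequality in which no norm on $\C^n$ appears.

\begin{theorem}\label{thm:point}
Let $P$ be an $m$-homogeneous polynomial on $\C^n$, let $x^{(1)},\dots,x^{(m)}\in\C^n$, and put $y_j=\max_k|x^{(k)}_j|$. Then
\[
\big|L_P\big(x^{(1)},\dots,x^{(m)}\big)\big|\le\big(4\lambda(m,n)\big)^{m-1}\sup_{|z|\le y}|P(z)|.
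\]
\end{theorem}

The next three subsections contain the proofs of Theorem~\ref{thm:point} and of all upper bounds in Theorem~\ref{thm:main}. The lower bounds are proved in Section~\ref{sec:low}.

\subsection{Iterated sums}

A \emph{functional of degree $r$} is a linear functional $\varphi$ on the $r$-homogeneous polynomials on $\C^n$. It \emph{lives on} an interval $I\subset[n]$ if $\varphi(z_\bj)=0$ for all $\bj\notin\mathcal J(r,I)$. Let
\[
K_r=\Big\{z\in\C^n:\sum_j|z_j|^p\le r\Big\}
\]
if $p<\infty$, and let $K_r$ be the closed unit polydisc if $p=\infty$. We define
\[
\|\varphi\|_p=\sup\Big\{|\varphi(P)|:\sup_{K_r}|P|\le1\Big\}.
\]

Suppose $\varphi$ and $\psi$ have degrees $a$ and $b$ and live on intervals $I<J$. Their product $\varphi\otimes\psi$ is the functional of degree $a+b$ given by
\[
(\varphi\otimes\psi)(z_\bi z_\bj)=\varphi(z_\bi)\psi(z_\bj),\qquad\bi\in\mathcal J(a,I),\ \bj\in\mathcal J(b,J),
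\]
and by zero on all other monomials. Longer products are defined by iteration.

The sets $K_r$ are normalized so that the next lemma holds with constant one. The technique of separating lower from upper variables by a Cauchy integral, and using the additivity of $\sum|z_j|^p$, is that of \cite[Section 4]{BDS}.

\begin{lemma}\label{lem:prod}
For $1\le p\le\infty$ and $\varphi,\psi$ as above, $\|\varphi\otimes\psi\|_p\le\|\varphi\|_p\|\psi\|_p$.
\end{lemma}

\begin{proof}
Let $P$ be $(a+b)$-homogeneous with $|P|\le1$ on $K_{a+b}$, and put
\[
Q(z,w)=\int_\T P(\zeta z\one_I+w\one_J)\,\zeta^{-a}\,d\zeta .
\]
This polynomial is $a$-homogeneous in $z$ and $b$-homogeneous in $w$. Applying $\psi$ in $w$ and then $\varphi$ in $z$ gives $(\varphi\otimes\psi)(P)$. Since $I$ and $J$ are disjoint, $\zeta z\one_I+w\one_J\in K_{a+b}$ whenever $z\in K_a$ and $w\in K_b$. So $|Q|\le1$ on $K_a\times K_b$, and the claim follows.
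\end{proof}

Fix vectors $x^{(1)},\dots,x^{(m)}\in\C^n$ and put $y_j=\max_k|x_j^{(k)}|$. For intervals $I\subset[n]$ and $B=\{k+1,\dots,k+r\}\subset[m]$, the \emph{iterated sum} $S(I,B)$ is the functional of degree $r$ defined by
\[
S(I,B)(P)=\sum_{\bj\in\mathcal J(r,I)}c_\bj(P)\,x^{(k+1)}_{j_1}\cdots x^{(k+r)}_{j_r}.
\]
It lives on $I$. By convention $S(I,\emptyset)$ is the identity on constants, which has norm $1$. The value we want to estimate is
\[
L_P\big(x^{(1)},\dots,x^{(m)}\big)=S([n],[m])(P).
\]
For a single point we have
\begin{equation}\label{eq:single}
S(\{j\},B)(P)=P(e_j)\prod_{k\in B}x^{(k)}_j .
\end{equation}
Let $(I_1,\dots,I_M)$ be a splitting of $I$. Sorting the tuples $\bj$ by the number of their entries in each part gives the discrete form of Chen's identity,
\begin{equation}\label{eq:chen}
S(I,B)=\sum_{(B_1,\dots,B_M)}S(I_1,B_1)\otimes\dots\otimes S(I_M,B_M),
\end{equation}
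where the sum runs over all splittings of $B$ into $M$ parts.

\subsection{The case $p=\infty$ and arbitrary norms}

The first lemma is a dual, block form of the inequality of Aron and Globevnik for diagonal coefficients \cite[Theorem 1.3]{AG}.

\begin{lemma}\label{lem:sum}
If $\varphi$ and $\psi$ have the same degree $r\ge1$ and live on disjoint intervals $I$ and $J$, then
\[
\|\varphi+\psi\|_\infty\le\max\big(\|\varphi\|_\infty,\|\psi\|_\infty\big).
\]
\end{lemma}

\begin{proof}
Let $P$ be $r$-homogeneous and bounded by $1$ on the polydisc. Averaging over the $r$th roots of unity removes the mixed terms:
\[
P(z\one_I)+P(w\one_J)=\frac1r\sum_{\omega^r=1}P(z\one_I+\omega w\one_J).
\]
Multiplying $z$ and $w$ by unimodular scalars, we can make both terms on the left nonnegative. Hence
\[
\sup_{\|z\|_\infty\le1}|P(z\one_I)|+\sup_{\|w\|_\infty\le1}|P(w\one_J)|\le1 .
\]
It remains to note that $\varphi(P)=\varphi\big(P(\one_I\,\cdot)\big)$ and $\psi(P)=\psi\big(P(\one_J\,\cdot)\big)$.
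\end{proof}

We combine this with dyadic halving, as in the classical estimate for the triangle projection \cite{KP}. The passage from the unit polydisc to an arbitrary one is the substitution used in \cite[Lemma 3.1]{BDS}.

\begin{lemma}\label{lem:dyadic}
Let $\lambda\ge1$ be an integer, $|I|\le2^{\lambda-1}$ and $|B|=r\ge1$. Then for every $r$-homogeneous polynomial $P$,
\[
|S(I,B)(P)|\le\lambda^{r-1}\sup_{|z|\le y\one_I}|P(z)|.
\]
\end{lemma}

\begin{proof}
Write $x^{(k)}=yu^{(k)}$ with $\|u^{(k)}\|_\infty\le1$. The left side does not change if we replace $x^{(k)}$ by $u^{(k)}$ and $P$ by $P(y\one_I\,\cdot)$. It therefore suffices to prove
\begin{equation}\label{eq:dyadic}
\|S(I,B)\|_\infty\le\lambda^{r-1}\qquad\text{if all }\|x^{(k)}\|_\infty\le1 .
\end{equation}
We use induction on $\lambda$, for all $B$ at once. The case $\lambda=1$ follows from \eqref{eq:single}.

For $\lambda\ge2$ split $I$ into two parts with at most $2^{\lambda-2}$ elements each, and apply \eqref{eq:chen}. By Lemma~\ref{lem:sum}, the sum $S(I_1,B)+S(I_2,B)$ has norm at most $(\lambda-1)^{r-1}$. By Lemma~\ref{lem:prod}, each of the other $r-1$ terms has norm at most $(\lambda-1)^{r-2}$. The binomial theorem gives
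\[
(\lambda-1)^{r-1}+(r-1)(\lambda-1)^{r-2}\le\lambda^{r-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Let $\lambda=\lambda(m,n)$. By the same substitution, it suffices to show that $\|S([n],[m])\|_\infty\le(4\lambda)^{m-1}$ when all $\|x^{(k)}\|_\infty\le1$. Split $[n]$ into $m$ parts with at most $2^{\lambda-1}$ elements each. Then \eqref{eq:chen} has $\binom{2m-1}{m}\le4^{m-1}$ terms. By Lemma~\ref{lem:prod} and \eqref{eq:dyadic}, each has norm at most $\lambda^{m-1}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}\,(1), and in (2) for $p=\infty$ or $n\le m$]
Let the $x^{(k)}$ lie in the unit ball of a $1$-unconditional norm. Then $\|y\|\le m$, since $y\le\sum_k|x^{(k)}|$. Also $\|y\|\le n$, since $\|y_je_j\|\le1$ for each $j$. Theorem~\ref{thm:point} yields
\[
C(m,n)\le\min(m,n)^m\big(4\lambda(m,n)\big)^{m-1}.
\]
For the norm of $\ell_p^n$ we have the better bound $\|y\|_p\le\min(m,n)^{1/p}$, so
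\[
C_p(m,n)\le\min(m,n)^{m/p}\big(4\lambda(m,n)\big)^{m-1}.
\]
This is the claim for $p=\infty$. It is also the claim for $n\le m$, because then $\lambda(m,n)=1$.
\end{proof}

\subsection{The case $p<\infty$}

For finite $p$ the estimate of Lemma~\ref{lem:dyadic} improves itself. We state this in a form that also applies to multilinear forms. Given $\rho_1,\dots,\rho_m\in(0,1]$ and an interval $B\subset[m]$, put
\[
\rho(B)=\sum_{k\in B}\rho_k .
\]
Let $\kappa(B)$ be the least number of parts in a splitting of $B$ whose parts all have $\rho\le1$, with $\kappa(\emptyset)=0$. Joining optimal splittings shows that, for every splitting $(B_1,\dots,B_M)$ of $B$,
\begin{equation}\label{eq:super}
\sum_i\big(|B_i|-\kappa(B_i)\big)\le|B|-\kappa(B).
\end{equation}

The proof below halves mass instead of length, a device of Christ and Kiselev \cite{CK}. The principle that degrees above $p$ are controlled by the lower ones also underlies Lyons' extension theorem for rough paths \cite{Ly}.

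\begin{lemma}\label{lem:self}
Let $\mu$ be a finite nonnegative measure on an interval $I_0$, and let $\lambda\ge1$. Let $\delta>0$ be such that no interval $B\subset[m]$ satisfies $1<\rho(B)<1+\delta$. Suppose that numbers $s(I,B)\ge0$ are given for all intervals $I\subset I_0$ and $B\subset[m]$, that $s(I,\emptyset)=1$, and that for $B\ne\emptyset$:
\begin{enumerate}
\item[(i)] for every splitting $(I_1,I_2,I_3)$ of $I$,
\[
s(I,B)\le\sum_{(B_1,B_2,B_3)}s(I_1,B_1)\,s(I_2,B_2)\,s(I_3,B_3),
\]
where the sum runs over the splittings of $B$ into three parts;
\item[(ii)] $s(\{j\},B)\le\mu(\{j\})^{\rho(B)}$ for $j\in I_0$;
\item[(iii)] $s(I,B)\le\lambda^{|B|-1}\mu(I)^{\rho(B)}$.
\end{enumerate}
Then, with a constant $K\ge4$ depending only on $\delta$, for all $I$ and all $B\neq\emptyset$,
\[
s(I,B)\le K^{|B|}\,\lambda^{|B|-\kappa(B)}\,\mu(I)^{\rho(B)}.
\]
\end{lemma}

\begin{proof}
Choose $K\ge4$ so large that
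\begin{equation}\label{eq:K}
2^{-\delta}+\frac{25}{K}+\frac{49}{K^2}\le1,
\end{equation}
and put $g(r)=K^{r-1}/r^2$. Then $g(r)\ge1$ for $r\ge1$, and $g(r)\ge K/4$ for $r\ge2$. Since
\[
\sum_{a=1}^{r-1}\frac1{a^2(r-a)^2}=\frac1{r^2}\sum_{a=1}^{r-1}\Big(\frac1a+\frac1{r-a}\Big)^2\le\frac{2\pi^2}{3r^2}\le\frac7{r^2},
\]
we have, summing over positive integers,
\begin{equation}\label{eq:conv}
\sum_{a+b=r}g(a)g(b)\le\frac7K\,g(r),\qquad\sum_{a+b+c=r}g(a)g(b)g(c)\le\frac{49}{K^2}\,g(r).
\end{equation}
We prove by induction on $|I|$ that for all nonempty $B$,
\begin{equation}\label{eq:claim}
s(I,B)\le g(|B|)\,\lambda^{|B|-\kappa(B)}\mu(I)^{\rho(B)}.
\end{equation}
If $I$ is empty or $\rho(B)\le1$, this follows from (iii). If $|I|=1$, it follows from (ii).

So let $|I|\ge2$ and $\rho(B)\ge1+\delta$. In particular $r=|B|\ge2$. Let $j$ be the least element of $I$ with $\mu(\{i\in I:i\le j\})\ge\mu(I)/2$. It determines a splitting $(I_1,\{j\},I_3)$ of $I$ with
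\[
\mu(I_1)\le\tfrac12\mu(I),\qquad\mu(I_3)\le\tfrac12\mu(I).
\]
All three parts are shorter than $I$, so the induction hypothesis applies to them. Put $A=g(r)\lambda^{r-\kappa(B)}\mu(I)^{\rho(B)}$, and sort the terms in (i) as follows.
\begin{itemize}
\item The two terms with $B_1=B$ or $B_3=B$ contribute at most $2\cdot2^{-\rho(B)}A\le2^{-\delta}A$.
\item By (ii), the term with $B_2=B$ is at most $\mu(I)^{\rho(B)}\le4A/K$.
\item By \eqref{eq:super} and \eqref{eq:conv}, the terms with exactly two nonempty $B_i$ contribute at most $3\cdot7A/K$.
\item In the same way, those with three nonempty $B_i$ contribute at most $49A/K^2$.
\end{itemize}
By \eqref{eq:K} the total is at most $A$. This proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}\,(2) for $p<\infty$ and $n>m$]
Let $\|x^{(k)}\|_p\le1$ for all $k$. Put $\lambda=\lambda(m,n)$ and $\mu(I)=\sum_{j\in I}y_j^p$. Then $\mu([n])\le m$, and every point has mass at most $1$.

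We first find a splitting $(I_1,\dots,I_M)$ of $[n]$ with
\[
M\le3m,\qquad|I_i|\le2^{\lambda-1},\qquad\mu(I_i)\le1 .
\]
Call $j$ special if $\lfloor\mu([j])\rfloor>\lfloor\mu([j-1])\rfloor$. There are at most $m$ special points, and an interval containing none has mass less than $1$. Start with $m$ parts of length at most $2^{\lambda-1}$, and cut out each special point as a part of its own. This adds at most $2m$ parts, as required.

On each $I_i$ we apply Lemma~\ref{lem:self} with
\[
s(I,B)=\|S(I,B)\|_p,\qquad\rho_k=\frac1p,\qquad\delta=\frac{\lfloor p\rfloor+1}{p}-1 .
\]
Condition (i) follows from \eqref{eq:chen} and Lemma~\ref{lem:prod}. For the other two, let $P$ be $r$-homogeneous, $r\ge1$, with $|P|\le1$ on $K_r$. Since $K_r$ contains the unit ball of $\ell_p^n$, we have $|P(z)|\le\|z\|_p^r$ for all $z$. Now (ii) follows from \eqref{eq:single}, and (iii) from Lemma~\ref{lem:dyadic}.

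Here $\kappa(B)=\lceil|B|/\lfloor p\rfloor\rceil$. As $\mu(I_i)\le1$, we obtain
\[
\|S(I_i,B)\|_p\le K^{|B|}\lambda^{|B|-\kappa(B)}
\]
for all $i$ and $B$, with $K$ depending only on $p$. Expand $S([n],[m])$ by \eqref{eq:chen}. There are $\binom{m+M-1}{m}\le16^m$ terms, so Lemma~\ref{lem:prod} and \eqref{eq:super} give
\[
\|S([n],[m])\|_p\le(16K)^m\lambda^{\sigma_p(m)}.
\]
Finally $\sup_{K_m}|P|=m^{m/p}\|P\|$ for every $m$-homogeneous $P$. Therefore
\[
C_p(m,n)\le(16K)^m\,m^{m/p}\,\lambda^{\sigma_p(m)}.\qedhere
\]
\end{proof}

\section{Lower bounds}\label{sec:low}

The lower bound in \eqref{eq:mar} comes from a product of $m/2$ quadratic examples. Each is built from the Hilbert matrix, following Bourgain (see \cite[Example 4.1]{MT}), and contributes one logarithm. We keep the product structure of \cite{Ma}, but use factors of degree $k$ that contribute $k-1$ logarithms.

\begin{theorem}\label{thm:example}
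There is an absolute constant $c>0$ with the following property. Let $1\le p\le\infty$, $n\ge4m$ and $N=\lfloor n/m\rfloor$. Then there are disjoint sets $G_1,\dots,G_m\subset[n]$ with $N$ elements each, and an $m$-homogeneous polynomial $P$ on $\C^n$, such that
\begin{equation}\label{eq:ex1}
|P(z)|\le N^{-m/p}\prod_{k=1}^m\|z\one_{G_k}\|_p\qquad(z\in\C^n)
\end{equation}
and
\begin{equation}\label{eq:ex2}
L_P(\one_{G_1},\dots,\one_{G_m})\ge c^m\lambda(m,n)^{\sigma_p(m)}.
\end{equation}
\end{theorem}

\subsection{Chains of Hilbert matrices}

The discrete Hilbert transform $(Hx)_i=\sum_{j\ne i}x_j/(i-j)$ is bounded on $\ell_q(\mathbb Z)$ for $1<q<\infty$, by a theorem of M.~Riesz. By \cite{BK} its norm is $\pi\cot\big(\pi/(2q^*)\big)$, where $q^*=\max(q,q')$ and $q'$ is the conjugate exponent. We only need the consequence
\begin{equation}\label{eq:riesz}
\|Hx\|_q\le2qq'\|x\|_q .
\end{equation}
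Consider the $k$-linear form on $\C^N$ given by
\[
T_k\big(x^{(1)},\dots,x^{(k)}\big)=\sum_{\substack{j_1,\dots,j_k\in[N]\\ j_i\ne j_{i+1}\ (1\le i<k)}}\frac{x^{(1)}_{j_1}\cdots x^{(k)}_{j_k}}{(j_2-j_1)\cdots(j_k-j_{k-1})}.
\]
For $k=1$ this is $T_1(x)=\sum_jx_j$.

\begin{lemma}\label{lem:chain}
\hfill
\begin{enumerate}
\item[(1)] If $1\le q_1,\dots,q_k<\infty$ and $\sum_i1/q_i=1$, then
\[
\big|T_k\big(x^{(1)},\dots,x^{(k)}\big)\big|\le A\prod_{i=1}^k\|x^{(i)}\|_{q_i},
\]
where $A$ depends only on the $q_i$. If all $q_i$ equal $k$, one can take $A=15^k$.
\item[(2)] If $k\le\sqrt N/2$, then $\Delta T_k(\one_{[N]},\dots,\one_{[N]})\ge2^{-k}N(\log N)^{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $t_i=1/q_1+\dots+1/q_i$, $u_1=x^{(1)}$ and $u_{i+1}=x^{(i+1)}Hu_i$. The value of $T_k$ is the sum of the coordinates of $u_k$. For $i<k$ we have $0<t_i<1$, so H\"older's inequality and \eqref{eq:riesz} give
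\[
\|u_{i+1}\|_{1/t_{i+1}}\le\frac2{t_i(1-t_i)}\,\|x^{(i+1)}\|_{q_{i+1}}\|u_i\|_{1/t_i}.
\]
Since $t_k=1$, the estimate follows. If $t_i=i/k$, the product of the constants is
\[
2^{k-1}\Big(\frac{k^{k-1}}{(k-1)!}\Big)^2\le(2e^2)^k\le15^k .
\]

(2) All terms of $\Delta T_k(\one_{[N]},\dots,\one_{[N]})$ are positive. Choose $1\le j_1\le\lceil N/2\rceil$, and choose each gap $j_{i+1}-j_i$ between $1$ and $\sqrt N$. The gaps add up to an integer not exceeding $N/2$, so $j_k\le N$. These terms alone give at least
\[
\frac N2\Big(\sum_{1\le d\le\sqrt N}\frac1d\Big)^{k-1}\ge\frac N2\Big(\frac{\log N}2\Big)^{k-1}.\qedhere
\]
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Since $N\ge4$, the integer $h=\lfloor\min(p,\sqrt N/2)\rfloor$ is positive. Write
\[
m=k_1+\dots+k_\nu,\qquad1\le k_l\le h,\qquad\nu=\lceil m/h\rceil .
\]
Choose intervals $E_1<\dots<E_\nu$ in $[n]$ with $|E_l|=k_lN$. Let $P_l$ be the polynomial $P_T$ of Lemma~\ref{lem:inter} for $T=15^{-k_l}N^{-1}T_{k_l}$, written in the variables of $E_l$. Put $P=P_1\cdots P_\nu$.

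Each $E_l$ consists of $k_l$ interlaced sets with $N$ elements. List these sets as $G_1,\dots,G_m$, first those in $E_1$ in their natural order, then those in $E_2$, and so on. For $k\le p$ and $x\in\C^N$ we have $\|x\|_k\le N^{1/k-1/p}\|x\|_p$. Thus Lemma~\ref{lem:chain}\,(1) gives \eqref{eq:ex1}.

Because $E_1<\dots<E_\nu$, the form $L_P$ is the product of the forms $L_{P_l}$, evaluated at consecutive groups of arguments. By Lemma~\ref{lem:inter} and Lemma~\ref{lem:chain}\,(2),
\[
L_P(\one_{G_1},\dots,\one_{G_m})\ge30^{-m}(\log N)^{m-\nu}.
\]
If $p\le\sqrt N/2$, then $m-\nu=\sigma_p(m)$. Otherwise $h\ge\sqrt N/4$, so $\nu\le1+4m/\sqrt N$. Using $0\le\log\log N\le\sqrt N$, we then get
\[
(\log N)^{m-\nu}\ge e^{-4m}(\log N)^{m-1}\ge e^{-4m}(\log N)^{\sigma_p(m)}.
\]
In both cases \eqref{eq:ex2} follows, since $\lambda(m,n)\le3+\log_2N\le4\log N$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
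First let $n\ge4m$, and take $P$ from Theorem~\ref{thm:example}. By \eqref{eq:ex1} and the inequality of arithmetic and geometric means, its norm on $\ell_p^n$ is at most $(Nm)^{-m/p}$. As $\|\one_{G_k}\|_p=N^{1/p}$, \eqref{eq:ex2} gives
\[
C_p(m,n)\ge c^m\,m^{m/p}\,\lambda(m,n)^{\sigma_p(m)}.
\]
For $C(m,n)$ take the polynomial belonging to $p=\infty$, and the $1$-unconditional norm
\[
\|z\|=\sum_{k=1}^m\|z\one_{G_k}\|_\infty+\sum_{j\notin G_1\cup\dots\cup G_m}|z_j| .
\]
Now $\|P\|\le m^{-m}$ and $\|\one_{G_k}\|=1$. Hence $C(m,n)\ge c^mm^m\lambda(m,n)^{m-1}$.

If $n<4m$, then $\lambda(m,n)\le3$, and a single monomial suffices, as in \cite{Ma}. Let $d=\min(m,n)$. Choose a multi-index $\alpha$ of order $m$ in $d$ variables with all $\alpha_j\le\lceil m/d\rceil\le2m/d$. For $P=z^\alpha$ on $\ell_p^n$ we have $\|L_P\|=1$ and
\[
\|P\|=\Big(\frac{\alpha^\alpha}{m^m}\Big)^{1/p}\le\Big(\frac2d\Big)^{m/p}.
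\]
So $C_p(m,n)\ge(d/2)^{m/p}$, and $C(m,n)\ge C_1(m,n)\ge(d/2)^m$. The proof of Theorem~\ref{thm:main} is complete.
\end{proof}

\begin{remark}
The constant in the lower bound of Theorem~\ref{thm:main}\,(2) is absolute. The one in the upper bound has to depend on $p$. Indeed, $C_p(m,n)$ is continuous in $p$ for fixed $m$ and $n$, while for $m\ge2$ the exponent $\sigma_p(m)$ jumps from $m-2$ to $m-1$ at $p=m$. We do not determine the best bases of the exponential factors in Theorem~\ref{thm:main}.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{The main triangle projection}

Consider $\Delta$ on the space of bilinear forms on $\ell_{p_1}^n\times\ell_{p_2}^n$, with finite $p_1,p_2$. Its norm has order $\log n$ if $1/p_1+1/p_2\le1$, by Kwapie\'n and Pe\l czy\'nski \cite{KP}. Otherwise it is bounded, by Bennett \cite{Be}. For $m$-linear forms one can impose the conditions $j_k\le j_{k+1}$ one at a time, as in \cite{DS,Ma}. On Hilbert spaces this gives the bound $(\log n)^{m-1}$. The next theorem shows that the true order there is $(\log n)^{\lfloor m/2\rfloor}$.

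\begin{theorem}\label{thm:simplex}
Let $1\le p_1,\dots,p_m<\infty$. Let $\kappa$ be the least number of intervals $B$ into which $[m]$ can be split so that each satisfies $\sum_{k\in B}1/p_k\le1$. Then for $n\ge2$ the norm of $\Delta$ on the $m$-linear forms on $\ell_{p_1}^n\times\dots\times\ell_{p_m}^n$ satisfies
\[
A^{-1}(\log n)^{m-\kappa}\le\|\Delta\|\le A(\log n)^{m-\kappa},
\]
where $A$ depends only on $p_1,\dots,p_m$.
\end{theorem}

\begin{proof}
Put $\rho_k=1/p_k$, so that $\kappa=\kappa([m])$. For the upper bound, let $\|x^{(k)}\|_{p_k}\le1$, and put
\[
\mu(I)=\sum_{j\in I}\sum_{k=1}^m|x^{(k)}_j|^{p_k},\qquad\lambda=4\big(1+\lceil\log_2n\rceil\big).
\]
For $B=\{k+1,\dots,k+r\}$ let $s(I,B)$ be the norm of
\[
\sum_{\bj\in\mathcal J(r,I)}x^{(k+1)}_{j_1}\cdots x^{(k+r)}_{j_r}\;e_{j_1}\otimes\dots\otimes e_{j_r}
\]
in the projective tensor product of $\ell^n_{p_{k+1}},\dots,\ell^n_{p_{k+r}}$, and let $s(I,\emptyset)=1$.

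These tensors satisfy \eqref{eq:chen}, and the projective norm is submultiplicative under tensor products. This gives condition (i) of Lemma~\ref{lem:self}, and (ii) is clear. By duality, $s(I,B)$ is the supremum of $\big|\Delta T\big((x^{(i)}\one_I)_{i\in B}\big)\big|$ over the $r$-linear forms $T$ of norm at most $1$. Lemma~\ref{lem:inter} and Theorem~\ref{thm:point}, applied to $P_T$ on $\C^{rn}$, yield
\[
s(I,B)\le\lambda^{r-1}\prod_{i\in B}\|x^{(i)}\one_I\|_{p_i}\le\lambda^{r-1}\mu(I)^{\rho(B)},
\]
which is (iii). There are finitely many $B$, so a suitable $\delta$ exists. Since $\mu([n])\le m$, Lemma~\ref{lem:self} gives
\[
\|\Delta\|\le K^mm^{\rho([m])}\lambda^{m-\kappa}.
\]

For the lower bound we may assume that $n$ is large, since $\|\Delta\|\ge1$. Let $(B_1,\dots,B_\kappa)$ be an optimal splitting of $[m]$. Let $E_1<\dots<E_\kappa$ be intervals in $[n]$ of length $N=\lfloor n/\kappa\rfloor$. Define $T$ as the product of the forms $T_{|B_l|}$, where the $l$th factor acts on the restrictions to $E_l$ of the arguments indexed by $B_l$.

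Apply Lemma~\ref{lem:chain}\,(1) to the $l$th factor with $q_k=\rho(B_l)p_k\le p_k$ for $k\in B_l$. It shows that this factor has norm $O(N^{1-\rho(B_l)})$, so $\|T\|=O(N^{\kappa-\rho([m])})$. Now test $\Delta T$ on the unit vectors $x^{(k)}=N^{-1/p_k}\one_{E_l}$, $k\in B_l$. Lemma~\ref{lem:chain}\,(2) gives
\[
\|\Delta T\|\ge2^{-m}N^{\kappa-\rho([m])}(\log N)^{m-\kappa}.\qedhere
\]
\end{proof}

\subsection{Decoupling}

The form $L_P$ is also defined when $P$ has coefficients in a Banach space $E$. On the torus, $P$ is then a Steinhaus chaos and $L_P$ is its decoupled version, without symmetrization. For $1\le q<\infty$ let $D_q(m,n)$ be the best constant such that
\[
\|L_P\|_{L_q((\T^n)^m;E)}\le D_q(m,n)\,\|P\|_{L_q(\T^n;E)}
\]
for all Banach spaces $E$ and all $m$-homogeneous polynomials $P:\C^n\to E$.

Bourgain's example \cite[Example 4.1]{MT} shows that such an inequality cannot hold independently of $n$, even for $m=2$. The arguments of \cite{Ma} place $D_1(m,n)$ between the two sides of \eqref{eq:mar}.

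\begin{theorem}\label{thm:dec}
For all $m,n\ge1$, uniformly in $1\le q<\infty$,
\[
D_q(m,n)\asymp\log\Big(e+\frac nm\Big)^{m-1}.
\]
\end{theorem}

\begin{proof}
We first show $D_q(m,n)\le C_\infty(m,n)$. This is Pe\l czy\'nski's transference argument \cite{Pe}, which is used for the same purpose in \cite{Ma}. Fix $x=(x^{(1)},\dots,x^{(m)})\in(\T^n)^m$. By the maximum principle and the Hahn--Banach theorem, there is a measure $\nu_x$ on $\T^n$ of total variation at most $C_\infty(m,n)$ such that $L_P(x)=\int P\,d\nu_x$ for all scalar $m$-homogeneous $P$. By linearity this also holds for $E$-valued $P$. Applying it to $P(w\,\cdot)$ gives
\[
L_P\big(wx^{(1)},\dots,wx^{(m)}\big)=\int_{\T^n}P(wz)\,d\nu_x(z),\qquad w\in\T^n .
\]
By Minkowski's inequality, the $L_q$-norm in $w$ of the left side is at most $C_\infty(m,n)\|P\|_{L_q(\T^n;E)}$. Take $q$th powers, integrate over $x$, and use rotation invariance. The upper bound now follows from Theorem~\ref{thm:main}.

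Monomials show that $D_q(m,n)\ge1$, which is the lower bound for $n<4m$. For $n\ge4m$ take $P$ and $G_1,\dots,G_m$ from Theorem~\ref{thm:example} with $p=\infty$. Define $Q:\C^n\to E=C(\T^n)$ by $Q(z)(w)=P(zw)$. Then $\|Q(z)\|_E\le1$ on $\T^n$ by \eqref{eq:ex1}.

Average $L_Q(x^{(1)},\dots,x^{(m)})$ over all coordinates $x^{(k)}_j$ with $j\notin G_k$. This does not increase the $L_q$-norm, and by multilinearity the result is
\[
L_Q\big(x^{(1)}\one_{G_1},\dots,x^{(m)}\one_{G_m}\big)\in C(\T^n).
\]
Since the $G_k$ are disjoint, there is $w\in\T^n$ with $w_j=\overline{x^{(k)}_j}$ for all $k$ and all $j\in G_k$. At this point the function takes the value $L_P(\one_{G_1},\dots,\one_{G_m})$. By \eqref{eq:ex2}, its norm is therefore at least $c^m\lambda(m,n)^{m-1}$ for every $x$.
\end{proof}

\end{document}
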